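\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,float}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Every Constraint Satisfaction Problem Is Solvable\\ in Linear Time on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyer and Frieze proved that a uniformly chosen $q$-colorable graph can be colored in expected time $O(n^2)$. Analogous results are now known for hypergraph $2$-coloring. Each of these results rests on a precise description of a typical colorable input.

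We show that no such description is needed, and that the phenomenon is universal. For \textbf{every} finite constraint language, of arity $r$, we give a deterministic algorithm that solves all satisfiable instances and whose average running time over the satisfiable instances on $n$ variables is $O(n^r)$. This is linear in the length of the input. The same bound holds for every planted distribution of constant density, with an arbitrary planted solution and a monotone adversary.

After this linear time computation, $O(\log n)$ words of memory suffice to give oracle access to a solution in polylogarithmic time per query. We also exhibit languages that require $\Omega(n^r/\log^2 n)$ probes on average. So our running time is optimal up to a factor $\log^2 n$, and the constant time oracle of Marcussen, Pyne, Rubinfeld, Shapira and Tauber for hypergraph $2$-coloring has no analogue for general languages.
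\end{abstract}

\section{Introduction}

Constraint satisfaction problems (CSPs) are the common generalization of graph coloring, hypergraph coloring and Boolean satisfiability. We begin with the definitions. A \emph{language} $\Gamma$ consists of a set $[q]$ of \emph{colors} and a finite list of relations $R\subseteq[q]^k$, possibly of different arities $k\ge1$ and possibly with repetitions. We denote the largest arity by $r$ and assume $q,r\geq2$. A \emph{constraint} on the vertex set $V=[n]$ is a relation $R$ from the list together with a $k$-tuple of distinct vertices. To cover unordered objects, each $R$ comes with a group of coordinate permutations that preserve it, and tuples in the same orbit give the same constraint. An \emph{instance} $I$ is a set of constraints. It is given as a table of $\Theta(n^r)$ bits, each of which can be probed in constant time. A \emph{solution} of $I$ is a coloring $V\to[q]$ that satisfies all of its constraints.

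The relation $\neq$ gives graph $q$-coloring, and the not-all-equal relation gives hypergraph coloring. Other examples are $k$-SAT, exact satisfiability, list coloring, and the problem of finding a homomorphism to any fixed graph, digraph or relational structure.\footnote{A tuple with repeated entries is a constraint for the relation obtained by identifying the corresponding coordinates, so these relations are added to the list.} The worst case complexity of these problems is settled by the theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}: each one is either in P or NP-complete.

Their complexity on an average satisfiable input has been studied one problem at a time. Turner \cite{Turner} colored almost all $q$-colorable graphs in polynomial time. Dyer and Frieze \cite{DF} colored all of them in average time $O(n^2)$, and Ku\v{c}era \cite{Kucera} allowed $q$ to grow. Person and Schacht \cite{PS} obtained polynomial average time for $2$-coloring $3$-uniform hypergraphs. Lee, Molla and Nagle \cite{LMN} obtained $O(n^k)$ for $k$-uniform hypergraphs. Marcussen, Pyne, Rubinfeld, Shapira and Tauber \cite{MPRST} then found an elementary proof, a randomized algorithm with average time $O(n)$, and an oracle that returns the color of any vertex in average time $O(1)$. In \cite{MPRST2} they obtained average time $O(nq)$ for graph $q$-coloring, and asked which other NP-hard problems can be treated in this way, and in sublinear time.

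\subsection{A Linear Time Algorithm for Every Language}

A \emph{solver} for $\Gamma$ is an algorithm that outputs a solution of every satisfiable instance. The language is fixed throughout, and hidden constants may depend on it. Our main result is the following.

\begin{theorem}\label{thm:main}
Every language of arity $r$ has a deterministic solver whose average running time over the satisfiable instances on $n$ vertices is $O(n^r)$.
\end{theorem}

Thus the Bulatov--Zhuk dichotomy disappears on average. Theorem \ref{thm:main} contains the $O(n^2)$ bound of \cite{DF} and the $O(n^k)$ bound of \cite{LMN}. To our knowledge, not even a polynomial bound was known for general languages.

The algorithm is also robust. Fix $p\in(0,1)$. Following Blum and Spencer \cite{BS} and Feige and Kilian \cite{FK}, we generate a \emph{$p$-semirandom} instance in three steps. An adversary chooses any coloring $\sigma$. Each constraint satisfied by $\sigma$ is then included independently with probability $p$. Finally the adversary inspects the outcome and adds any further constraints satisfied by $\sigma$.

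\begin{theorem}\label{thm:semi}
For every language of arity $r$ and every fixed $p\in(0,1)$ there is a deterministic solver whose expected running time on every $p$-semirandom distribution is $O(n^r)$.
\end{theorem}

Nothing is assumed about the sizes of the color classes of $\sigma$. In particular we cannot hope to recover $\sigma$ itself. For the relation ``not both $1$'', doing so is the planted clique problem in the complement graph. The solver has to find some solution without knowing which parts of $\sigma$ can be recovered.

\subsection{A Fast Oracle, and the Limits of Sublinear Time}

As in \cite{MPRST}, an \emph{oracle} is given a vertex and returns its color, using probes to the instance. On every satisfiable instance its answers must agree with one solution, and it may keep only $o(n)$ memory between queries. We allow it a preprocessing phase before the first query.

\begin{theorem}\label{thm:oracle}
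Every language of arity $r$ has a deterministic oracle that keeps $O(\log n)$ words between queries. On average over the satisfiable instances, its preprocessing takes time $O(n^r)$ and its slowest query takes time $O(\log^{r-1}n)$.
\end{theorem}

For the coloring problems treated in \cite{MPRST,MPRST2}, those papers give faster algorithms than ours and need no preprocessing. Our last result shows that this depends on the language.

\begin{theorem}\label{thm:lower}
For every $r\geq2$ there is a language of arity $r$ with the following property. Every randomized algorithm that solves a uniformly chosen satisfiable instance with probability at least $2/3$ makes $\Omega(n^r/\log^2n)$ probes on average.
\end{theorem}

For this language, an oracle without preprocessing needs $\Omega(n^{r-1}/\log^2n)$ probes per query on average, since $n$ queries produce a solution.

\subsection{Key New Ideas and Comparison to Prior Works}

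The earlier proofs begin by showing that a typical input has an essentially unique solution, with color classes of nearly equal size. Nothing of the kind holds in general. The typical class sizes are governed by the maxima of a polynomial that depends on $\Gamma$, and these maxima can be degenerate. A typical instance may have exponentially many solutions. It may also have a color that every solution must use, but on only $O(\log n)$ vertices, as in the proof of Theorem \ref{thm:lower}. Our proof never determines the typical structure. It has three ingredients.

\paragraph{The uniform distribution is semirandom.} Condition on the event that $\sigma$ is the lexicographically first solution. Adding constraints satisfied by $\sigma$ preserves this event. By Harris's inequality, the conditioned instance therefore dominates the instance planted at $\sigma$. The usual transfer from planted to uniform instances \cite{AC,CKV,DF} pays for the number of solutions, while this one has no loss. Splitting a union by its first member and applying Harris's inequality is familiar from the proof of Janson's inequality in \cite{BoS}.

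\paragraph{Branching on mistakes.} Given the true colors of a few vertices, we guess the other colors greedily and branch on a violated constraint. We show that a long run of mistakes exposes a large rectangle of constraints that $\sigma$ satisfies and the instance omits. Such rectangles have side $O(\log n)$, and this already gives polynomial average time. The search tree resembles the trees used in property testing by Alon and Krivelevich \cite{AK} and Alon and Shapira \cite{AS}. Its analysis is a mistake bound in the spirit of Littlestone \cite{Littlestone}.

\paragraph{A kernel with $O(\log n)$ vertices.} To reach linear time we construct a set $Q$ of $O(\log n)$ vertices such that \emph{every} solution on $Q$ extends to the whole instance. The set is obtained by a closure process, combined with a form of color refinement. Although $Q$ is chosen adaptively, it always lies inside a small set that depends on $\sigma$ alone. Hence the instance induced on $Q$ has only very small missing rectangles, and branching solves it in time $n^{o(1)}$.

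\medskip
Coloring a sample and extending the coloring is a standard approach to dense problems \cite{Edwards,AKK,GGR}, and it is the approach of \cite{MPRST,MPRST2}. For general languages it was known to satisfy all but $\varepsilon n^r$ constraints, whereas we must satisfy all of them. At much lower densities there are algorithms for uniformly chosen satisfiable formulas and colorable graphs \cite{CKVsat,CKV}, for planted Boolean predicates with random negations \cite{FPV}, and for a different semirandom model, in which almost all constraints get satisfied \cite{GHKM}. These results are incomparable to ours, which concern constant density. Theorem \ref{thm:semi} is not expected to hold for all languages with only $O(n)$ constraints, since sparse planted CSPs are believed to be hard (see the discussion in \cite{GHKM}).

\subsection{Paper Overview}

Section \ref{sec:good} defines the property of instances on which our algorithms rely, and states two probabilistic lemmas. Section \ref{sec:branch} presents the branching algorithm. Section \ref{sec:kernel} constructs the kernel and proves Theorems \ref{thm:main}, \ref{thm:semi} and \ref{thm:oracle}. The two lemmas are proved in Section \ref{sec:prob}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

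\section{A Useful Property for Constraint Satisfaction}\label{sec:good}

Fix $\Gamma$ and $p$, and let $|\Gamma|$ be the number of relations. We assume that $n$ is large. The word ``first'' refers to the natural order of $V=[n]$. We write $I[W]$ for the constraints of $I$ whose vertices all lie in $W$. For a coloring $\sigma$, let $A_\sigma$ be the set of constraints it satisfies, and call $V_a=\sigma^{-1}(a)$ the \emph{class} of color $a$. Let $A_\sigma(p)$ be the random subset of $A_\sigma$ that keeps each element independently with probability $p$. A family of instances is \emph{decreasing} if it is closed under deleting constraints.

\begin{definition}[Dense Pairs]
A random pair $(I,\sigma)$ with $I\subseteq A_\sigma$ is $p$-dense if for every possible value of $\sigma$ and every decreasing family $\D$,
\[
\Pr[I\in\D\mid\sigma]\le\Pr[A_\sigma(p)\in\D].
\]
\end{definition}

A $p$-semirandom instance contains a copy of $A_\sigma(p)$, so it forms a $p$-dense pair with its planted coloring. The uniform distribution is covered as well.

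\begin{lemma}\label{lem:transfer}
If $I$ is a uniformly chosen satisfiable instance and $\sigma$ is its lexicographically first solution, then $(I,\sigma)$ is $\frac12$-dense.
\end{lemma}

From now on $\sigma$ denotes a solution of $I$. It is used only in the analysis. We need two notions.

A \emph{test} $\theta$ is a constraint, written as a tuple, in which one vertex has been replaced by a blank. The remaining vertices are its \emph{parameters}. For a vertex $v$ that is not a parameter, $\theta[v]$ is the constraint obtained by writing $v$ in the blank. We say that $v$ \emph{passes} $\theta$ if $v$ is not a parameter and $\theta[v]\in I$. A color $a$ \emph{admits} $\theta$ if the relation holds when the blank has color $a$ and the parameters have their $\sigma$-colors. Since $I\subseteq A_\sigma$,
\begin{equation}\label{eq:pass}
\text{if $v$ passes $\theta$, then $\sigma(v)$ admits $\theta$.}
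\end{equation}
The \emph{type} of $\theta$ consists of its relation, the position of the blank and the $\sigma$-colors of the parameters. Whether $a$ admits $\theta$ depends only on the type. Passing or admitting a set of tests means passing or admitting each of them.

\begin{definition}[Holes]
A hole of size $h$ in $W\subseteq V$ consists of a relation, two of its positions $i\neq j$, a vertex for each other position, and two sets $X,X'$ of $h$ vertices. All of these vertices must be distinct and lie in $W$. Moreover, the $h^2$ constraints obtained by writing a vertex of $X$ at position $i$ and a vertex of $X'$ at position $j$ must all lie in $A_\sigma\setminus I$. We denote by $h(W)$ the largest size of a hole in $W$, or $0$ if there is none.
\end{definition}

Let $C$ be a large constant, to be chosen in Section \ref{sec:kernel}, and set
\[
K=|\Gamma|rq^{r-1}+q,\qquad B=\lceil 8/p^K\rceil,\qquad s_0=\lceil C\log n\rceil,\qquad h_0=\lceil(\log n)^{2/3}\rceil .
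\]
There are at most $K-q$ types of tests. The \emph{scales} are the numbers $s_i=(qB)^is_0$ for $0\le i\le q$. For a scale $s$, let $V^s$ consist of the first $Bs$ vertices of every class, where a class with fewer vertices is taken whole. Put $V^*=V^{s_q}$. This set depends only on $\sigma$, contains every $V^s$, and has size $O(\log n)$.

\begin{definition}[Good Pairs]\label{def:good}
The pair $(I,\sigma)$ is good if it satisfies:
\begin{itemize}
\item[(i)] For every scale $s$, every color $a$ with $|V_a|\geq Bs$, and every set $\Phi$ of at most $K$ tests that $a$ admits, at least $3s+qr$ of the first $Bs$ vertices of $V_a$ pass $\Phi$.
\item[(ii)] $h(V^*)<h_0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
The following hold for all $p$-dense pairs $(I,\sigma)$, with constants that do not depend on the pair.
\begin{itemize}
\item[(a)] For every constant $\lambda\geq1$ we have $\E[\lambda^{h(V)}]=n^{O(1)}$.
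\item[(b)] For every constant $D$, if $C$ is large enough then $(I,\sigma)$ is good with probability at least $1-n^{-D}$.
\end{itemize}
\end{lemma}

\section{Solving Instances in Polynomial Average Time}\label{sec:branch}

This section gives a simple solver whose running time is controlled by the size of the largest hole. We will use it twice: on the kernel, and on the whole instance when the pair is not good.

Let $\rho$ be a coloring of a set $P$, and let $v\notin P$. A color $c$ is \emph{feasible} for $v$ if giving $v$ the color $c$ satisfies every constraint of $I$ that contains $v$ and has all of its other vertices in $P$. This includes the unary constraints on $v$. The algorithm gives each vertex the feasible color that is most popular so far, and branches when this fails.

\begin{algorithm}[H]
\caption{\textsc{Branch}$(W)$}
\textbf{Input:} A set $W\subseteq V$. \quad\textbf{Output:} A solution of $I[W]$.

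\smallskip
For $t=0,1,\dots,|W|$, call \textsc{Search}$(\rho,t)$ with $\rho$ the empty coloring.

\smallskip
\textbf{Procedure} \textsc{Search}$(\rho,t)$, where $\rho$ is a coloring of $P\subseteq W$:
\begin{enumerate}
\item If $\rho$ violates a constraint of $I[P]$, or some $v\in W\setminus P$ has no feasible color, return.
\item Extend $\rho$ to $\tau$ by giving each $v\in W\setminus P$ a feasible color $c$ that maximizes $|\rho^{-1}(c)|$. Break ties in favor of the smaller color.
\item If $\tau$ is a solution of $I[W]$, output it and halt. Otherwise, if $t=0$, return.
\item Take the first constraint of $I[W]$ that $\tau$ violates. For every extension $\rho'$ of $\rho$ to the vertices of this constraint, call \textsc{Search}$(\rho',t-1)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:branch}
There is a constant $\lambda=\lambda(\Gamma)$ such that for every instance $I$ with a solution $\sigma$, and every nonempty $W\subseteq V$, \textsc{Branch}$(W)$ outputs a solution of $I[W]$ in time at most $\lambda^{h(W)+1}|W|^r$.
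\end{lemma}

\begin{proof}
Put $h=h(W)+1$. Follow the chain of calls in which $\rho$ always agrees with $\sigma$, ignoring the depth limit. No call in this chain returns in Step 1, because $\sigma(v)$ is feasible for every $v$. So the chain ends only by finding a solution. We show that it has length $O(h)$.

Consider the constraint chosen in Step 4 of one of these calls, written as a tuple. Let $R$ be its relation and $J$ the set of positions whose vertices lie outside $P$. Then $|J|\geq2$, since $\tau$ satisfies all constraints with at most one vertex outside $P$. In particular $P$ grows with each call, so the chain reaches Step 4 at most $|W|$ times. Let $\mathbf a\in R$ be the $\sigma$-colors of the tuple and $\mathbf b\notin R$ its $\tau$-colors. They agree outside $J$. Call $(R,J,\mathbf a,\mathbf b)$ the \emph{pattern} of the call. There are $O(1)$ patterns, so it suffices to show that none of them occurs $2h+r$ times.

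Suppose that one does. Change $\mathbf a$ into $\mathbf b$ one coordinate at a time. This yields a tuple $\mathbf z\in R$ and a position $i\in J$ such that $z_l\in\{a_l,b_l\}$ for all $l$, $z_i=a_i$, and replacing $z_i$ by $b_i$ gives a tuple outside $R$. Fix $j\in J\setminus\{i\}$.

Let $P^*$ be the colored set at occurrence number $h+r+1$. For each $l\in J$, every earlier occurrence added a new vertex of color $a_l$ to the colored set. So $P^*$ has at least $h+r$ vertices of color $a_l$. At the current occurrence, the vertex at position $l$ received $b_l$ in Step 2 although $a_l$ was feasible. So $P^*$ also has at least $h+r$ vertices of color $b_l$. We can therefore choose the following distinct vertices in $P^*$:
\begin{itemize}
\item for each $l\notin J$, the vertex at position $l$ in the current occurrence, which has color $z_l$;
\item for each $l\in J\setminus\{i,j\}$, a vertex of color $z_l$;
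\item a set $X'$ of $h$ vertices of color $z_j$.
\end{itemize}

Let $X$ consist of the vertices at position $i$ in occurrences $h+r+1,\dots,2h+r$. These are $h$ distinct vertices outside $P^*$, all of $\sigma$-color $a_i$. Write any $v\in X$ at position $i$, any vertex of $X'$ at position $j$, and the chosen vertices elsewhere. The resulting constraint lies in $A_\sigma$, because $\mathbf z\in R$. It does not lie in $I$: at the occurrence that contributed $v$, all of $P^*$ was colored according to $\sigma$, and yet $b_i$ was feasible for $v$. So $W$ has a hole of size $h$, a contradiction.

Hence \textsc{Branch} halts for some $t=O(h)$. Each call takes time $O(|W|^r)$ and makes at most $q^r$ recursive calls, which gives the stated bound.
\end{proof}

By Lemmas \ref{lem:branch} and \ref{lem:good}(a), the running time $T$ of \textsc{Branch}$(V)$ on a $p$-dense pair satisfies
\begin{equation}\label{eq:moment}
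\E[T^2]\le n^{D}
\end{equation}
for a constant $D=D(\Gamma,p)$. With Lemma \ref{lem:transfer}, this already shows that every CSP is solvable in polynomial average time.

\begin{remark}
\textsc{Branch} also runs in polynomial average time for every matrix partition problem \cite{FHKM}. Here the input is a graph, one fixed symmetric binary relation is imposed on its edges and another on its non-edges, and we average over the graphs that have a solution. Fix one of the two relations and disjoint $h$-sets $X,X'$. Suppose that they form a hole in a graph $G$ for some solution. Then all pairs between $X$ and $X'$ carry the other relation, and flipping any subset of these pairs preserves the solution. Different graphs $G$ give disjoint families of $2^{h^2}$ graphs in this way. So at most a $2n^{2h}2^{-h^2}$ fraction of the graphs have a hole of size $h$, and Lemma \ref{lem:branch} applies.
\end{remark}

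\section{A Linear Time Solver and an Oracle}\label{sec:kernel}

In this section we prove Theorems \ref{thm:main}, \ref{thm:semi} and \ref{thm:oracle}. We first describe the idea. Suppose we have a solution on a small set $Q$. Extending it can fail in two ways: a vertex outside $Q$ may have no suitable color, or several vertices outside $Q$ may conflict. To prevent the first failure, we put into $Q$ many vertices that pass any few tests passed by an outside vertex. To prevent the second, we partition the vertices into \emph{cells}, and restrict each cell to a \emph{palette} of colors that are interchangeable in constraints between outside vertices.

\subsection{Constructing the Kernel}

The construction maintains a set $Q$ and a family of disjoint cells. A few vertices of $Q$ may be \emph{discarded}, which means that they are removed from their cells. Every other vertex lies in a cell. For a cell $Z$ and a set of tests $\Phi$, let
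\[
Y(Z,\Phi)=\{v\in Z: v\text{ passes }\Phi\}.
\]
A \emph{$Q$-test} is a test whose parameters lie in $Q$. A \emph{$Q$-link} $\eta$ is a constraint in which two vertices have been replaced by a first and a second blank, and whose remaining vertices (its parameters) lie in $Q$. For $v$ not a parameter, $\eta_v$ is the test obtained by writing $v$ in the first blank. Given a scale $s$ and a triple $(Z,\Phi,\eta)$, we call such a vertex $v$ \emph{positive} if
\[
|Y(Z,\Phi\cup\{\eta_v\})|>s,
\]
and \emph{negative} otherwise.

\begin{algorithm}[H]
\caption{\textsc{Kernel}$(s)$}
\textbf{Input:} A scale $s$. \quad\textbf{Output:} A set $Q$ and a family of cells.
\begin{enumerate}
\item Start with $Q=\emptyset$ and the single cell $V$.
\item Apply the following rules until neither of them changes anything.

\textbf{Grow.} Take a cell $Z$ and a set $\Phi$ that consists either of at most $K$ $Q$-tests, or of one arbitrary test. Add to $Q$ the first $3s$ vertices of $Y(Z,\Phi)$, or all of them if there are fewer.

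\textbf{Split.} Take a cell $Z$, a set $\Phi$ of at most $K-1$ $Q$-tests, and a $Q$-link $\eta$. Suppose some cell $Z'$ contains both a positive and a negative vertex of $Q$. Then discard the parameters of $\eta$, and replace $Z'$ by two cells, consisting of its positive and its negative vertices.
\item Give up as soon as $|Q|>qBs$ or a $q$-th split is called for.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:time}
On every instance, \textsc{Kernel}$(s)$ can be run in time $O(n^r)$.
\end{lemma}

\begin{proof}
The effect of Grow with one arbitrary test depends only on the cells. So it is enough to apply it to all $O(n^{r-1})$ tests once at the start and once after each split. Each such pass costs $O(n^r)$, and there are at most $q$ passes. Carrying out a split costs $O(n^2)$.

All other applications of the rules have their parameters in $Q$. As $|Q|=O(\log n)$, there are only $(\log n)^{O(1)}$ of them at any time. Checking whether one of them changes anything costs $O(n\log n)$, since for Split we need to classify only the vertices of $Q$. The state changes $O(\log n)$ times. So this part costs $n(\log n)^{O(1)}$.
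\end{proof}

Given a scale $s$, call a color $a$ \emph{small} if $|V_a|\le s/q$ and \emph{large} if $|V_a|\geq Bs$. Note that at most $s$ vertices have small colors. The scale is \emph{separating} if every color is small or large. The $q+1$ open intervals $(s_i/q,Bs_i)$ are disjoint and there are only $q$ classes, so a separating scale always exists.

\begin{lemma}\label{lem:inv}
Suppose $(I,\sigma)$ is good and $s$ is separating. Then \textsc{Kernel}$(s)$ does not give up, and the following hold throughout its run.
\begin{itemize}
\item[(a)] At most $qr$ vertices are discarded. The remaining vertices of each class lie in a single cell, and we say that the color belongs to this cell.
\item[(b)] If a large color $a$ belongs to $Z$ and admits a set $\Phi$ of at most $K$ tests, then $Y(Z,\Phi)$ contains at least $3s$ of the first $Bs$ vertices of $V_a$.
\item[(c)] For every cell $Z$ and every set $\Phi$ of at most $K$ tests, the first $3s$ vertices of $Y(Z,\Phi)$ lie in $V^s$. In particular $Q\subseteq V^s$.
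\item[(d)] For $(Z,\Phi,\eta)$ as in Split, a vertex $v$ that is not a parameter of $\eta$ is positive if and only if some large color belonging to $Z$ admits $\Phi\cup\{\eta_v\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) holds at the start. We show that it implies the other items, and then that it is preserved.

Item (b) follows from (a) and Definition \ref{def:good}(i). For (c), let $v\in Y(Z,\Phi)\setminus V^s$. Then $\sigma(v)$ is large, belongs to $Z$, and admits $\Phi$ by \eqref{eq:pass}. By (b), at least $3s$ vertices of $Y(Z,\Phi)$ precede $v$. For (d), if such a large color exists then $v$ is positive by (b). Otherwise, by \eqref{eq:pass}, all vertices of $Y(Z,\Phi\cup\{\eta_v\})$ have small colors, so there are at most $s$ of them.

The condition in (d) depends on $v$ only through $\sigma(v)$. Hence a split keeps the undiscarded vertices of each class together, and it separates two colors that belonged to the same cell. So the splits successively refine a partition of $[q]$, and there are at most $q-1$ of them. Each one discards fewer than $r$ vertices. This preserves (a). Finally, $|Q|\le|V^s|\le qBs$, so the procedure does not give up.
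\end{proof}

\subsection{Extending a Solution of the Kernel}

The next lemma is the heart of the proof. In it, feasibility refers to the coloring $\rho$ of $Q$, which need not be related to $\sigma$ in any way.

\begin{lemma}\label{lem:ext}
Suppose $(I,\sigma)$ is good and $s$ is separating. Let $Q$ and the cells be the output of \textsc{Kernel}$(s)$, and let $\rho$ be any solution of $I[Q]$. Then there are palettes $\Pi_Z\subseteq[q]$, one for each cell $Z$, such that:
\begin{itemize}
\item[(1)] Every $v\in Z\setminus Q$ has a feasible color in $\Pi_Z$.
\item[(2)] Every extension of $\rho$ that gives each vertex outside $Q$ a feasible color from the palette of its cell is a solution of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
When the procedure stops, Grow has no effect. Since at most $s$ vertices have small colors, the following holds for all $Z$ and $\Phi$ allowed in Grow:
\begin{equation}\label{eq:closed}
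\text{if $Y(Z,\Phi)\not\subseteq Q$ or $|Y(Z,\Phi)|\geq3s$, then $Y(Z,\Phi)\cap Q$ has at least $2s$ vertices of large colors.}
\end{equation}

Write $a\preceq b$ if $b$ admits every $Q$-test that $a$ admits. This is a preorder on the colors. From the $Q$-tests that $a$ admits choose one of each type, and call the resulting set $\Phi_a$. Then $|\Phi_a|\le K-q$, and a color $b$ admits $\Phi_a$ if and only if $a\preceq b$.

A \emph{top} of a cell $Z$ is a maximal element among the large colors belonging to $Z$. That is, it is such a color $t$ for which every large $b\succeq t$ belonging to $Z$ also satisfies $b\preceq t$. Any such $b$ is then a top as well.

\begin{claim}\label{cl:top}
Suppose a large color $a$ belongs to $Z$ and admits a set $\Phi$ of at most $q$ $Q$-tests. Then there is a top $t$ of $Z$ such that $Y(Z,\Phi)\cap Q$ has at least $2s/q$ vertices of $\sigma$-color $t$.
\end{claim}

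\begin{proof}
Choose a top $t_0\succeq a$ of $Z$. It admits $\Phi\cup\Phi_{t_0}$, which is a set of at most $K$ $Q$-tests. By Lemma \ref{lem:inv}(b) and \eqref{eq:closed}, the set $Y(Z,\Phi\cup\Phi_{t_0})\cap Q$ has at least $2s$ vertices of large colors. By \eqref{eq:pass}, each of these colors is $\succeq t_0$, and is therefore a top of $Z$. One of them appears at least $2s/q$ times.
\end{proof}

We now define the palettes. Put a color $c$ in $\Pi_Z$ if there is a top $t$ of $Z$ such that
\begin{equation}\label{eq:palette}
|\{u\in Z\cap Q:\ \sigma(u)=t,\ \rho(u)=c\}|\geq 2s/q^2 .
\end{equation}

\medskip\noindent\emph{Proof of (1).} Suppose no color of $\Pi_Z$ is feasible for $v\in Z\setminus Q$. For each $c\in\Pi_Z$ choose a $Q$-test $\theta_c$ that $v$ passes, and that is violated when the blank has color $c$ and the parameters are colored by $\rho$. Let $\Phi$ be the set of these tests. As $v\in Y(Z,\Phi)\setminus Q$, \eqref{eq:closed} and \eqref{eq:pass} show that some large color belonging to $Z$ admits $\Phi$. By Claim \ref{cl:top}, there is a top $t$ with at least $2s/q$ vertices in $Y(Z,\Phi)\cap Q$. At least $2s/q^2$ of these vertices have the same $\rho$-color $c$, so $c\in\Pi_Z$. If $u$ is one of them, then $\theta_c[u]$ is a constraint of $I[Q]$ that $\rho$ violates. This is a contradiction.

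\medskip\noindent\emph{Proof of (2).} Constraints with at most one vertex outside $Q$ are satisfied, by the choice of $\rho$ and by feasibility. Consider a constraint of $I$ with relation $R$ and tuple $(v_1,\dots,v_k)$, for which $J=\{i:v_i\notin Q\}$ has size at least $2$. For $i\in J$, let $Z_i$ be the cell of $v_i$ and let $c_i\in\Pi_{Z_i}$ be the color given to $v_i$. Let $X_i$ be a set as in \eqref{eq:palette} that witnesses $c_i\in\Pi_{Z_i}$.

We change the vertices at the positions in $J$ in four stages. The vertex at position $i$ always stays in $Z_i$, the vertices of the tuple stay distinct, and the positions outside $J$ are never touched.

\smallskip\noindent\emph{Stage 1: moving into $Q$.} For each $i\in J$ in turn, let $\theta$ be the test obtained from the current tuple by blanking position $i$. The current constraint is in $I$, so $v_i\in Y(Z_i,\{\theta\})\setminus Q$. Grow allows a single arbitrary test. So by \eqref{eq:closed} some vertex of $Z_i\cap Q$ with a large color passes $\theta$, and we write it at position $i$. At the end we have a constraint of $I[Q]$ with large $\sigma$-colors at all positions in $J$.

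\smallskip\noindent\emph{Stage 2: moving to tops.} For each $i\in J$ in turn, blank position $i$ again. The result is now a $Q$-test, and it is admitted by a large color belonging to $Z_i$. By Claim \ref{cl:top} it is passed by a vertex of $Z_i\cap Q$ whose $\sigma$-color is a top of $Z_i$. We write this vertex at position $i$.

\smallskip\noindent\emph{Stage 3: moving into the sets $X_i$.} In this stage we maintain that the constraint lies in $A_\sigma$, that its vertices lie in $Q$, and that the $\sigma$-color at each position $i\in J$ is a top of $Z_i$. For each $i\in J$ in turn, let $u$ be the vertex at position $i$, and pick $w\in X_i$ outside the current tuple. Choose $j\in J\setminus\{i\}$ and let $t$ be the $\sigma$-color at position $j$. Let $\eta$ be the $Q$-link obtained by placing the first blank at $i$ and the second at $j$. Consider the triple $(Z_j,\Phi_t,\eta)$.

The top $t$ admits $\Phi_t\cup\{\eta_u\}$, so $u$ is positive by Lemma \ref{lem:inv}(d). Both $u$ and $w$ lie in $Z_i\cap Q$, and Split no longer applies. Hence $w$ is positive too. By Lemma \ref{lem:inv}(d), some large color $b$ belonging to $Z_j$ admits $\Phi_t\cup\{\eta_w\}$. Then $b\succeq t$, and since $t$ is a top, $b\preceq t$. As $\eta_w$ is a $Q$-test, $t$ admits $\eta_w$. This says that the constraint remains in $A_\sigma$ when we replace $u$ by $w$, and we do so. The $\sigma$-color of $w$ is a top of $Z_i$ by the definition of $X_i$.

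\smallskip\noindent\emph{Stage 4: returning to $I$.} Fix distinct $i,j\in J$. Since $2s/q^2\geq2h_0+r$, there are disjoint sets $X\subseteq X_i$ and $X'\subseteq X_j$ of size $h_0$ that avoid the current tuple. Writing a vertex of $X$ at position $i$ and a vertex of $X'$ at position $j$ does not change the $\sigma$-colors. So all $h_0^2$ resulting constraints lie in $A_\sigma$. We have $Q\subseteq V^*$ and $h(V^*)<h_0$, so one of them lies in $I[Q]$.

\smallskip
The coloring $\rho$ satisfies this last constraint. It gives it the color $c_l$ at each position $l\in J$, and the color $\rho(v_l)$ at each position $l\notin J$. These are exactly the colors of $(v_1,\dots,v_k)$, so the original constraint is satisfied.
\end{proof}

\subsection{The Solver and the Oracle}

The solver knows neither a separating scale nor the palettes. There are only $O(1)$ possibilities for them, and it tries them all.

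\begin{algorithm}[H]
\caption{\textsc{Solve}}
\textbf{Input:} A satisfiable instance $I$. \quad\textbf{Output:} A solution of $I$.
\begin{enumerate}
\item For each scale $s$:
\begin{enumerate}
\item Run \textsc{Kernel}$(s)$. If it gives up, go to the next scale.
\item Run \textsc{Branch}$(Q)$ for at most $n$ steps. If it does not output a solution $\rho$, go to the next scale.
\item For each choice of palettes, give every vertex outside $Q$ the least feasible color in the palette of its cell. If this succeeds and yields a solution of $I$, output it and halt.
\end{enumerate}
\item Run \textsc{Branch}$(V)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:semi}]
Step 1 outputs only verified solutions and Step 2 always finds a solution, so \textsc{Solve} is a solver. By Lemma \ref{lem:transfer}, it suffices to bound its expected running time on a $p$-dense pair, where $p=1/2$ for Theorem \ref{thm:main}. Take $D$ from \eqref{eq:moment} and choose $C$ by Lemma \ref{lem:good}(b).

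There are $q+1$ scales, and at most $2^{q^2}$ choices of palettes for each. With Lemma \ref{lem:time}, this shows that Step 1 takes time $O(n^r)$ on every input.

Suppose the pair is good, and consider a separating scale. By Lemma \ref{lem:inv}, \textsc{Kernel} returns a set $Q\subseteq V^*$, so $h(Q)<h_0$. By Lemma \ref{lem:branch}, \textsc{Branch}$(Q)$ finishes in time $\lambda^{h_0}|Q|^r=n^{o(1)}$. By Lemma \ref{lem:ext}, one of the choices in Step 1(c) succeeds. Thus Step 2 is reached only if the pair is not good. By the Cauchy--Schwarz inequality, its expected cost is at most
\begin{equation}\label{eq:cs}
\E\big[T\cdot\mathbf 1_{\text{not good}}\big]\le\sqrt{\E[T^2]\cdot\Pr[\text{not good}]}\le\sqrt{n^D\cdot n^{-D}}=1 .
\end{equation}
The total expected time is therefore $O(n^r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
The preprocessing runs Step 1 of \textsc{Solve}, with one addition. When a split is made using $(Z,\Phi,\eta)$, it records which cell is split, the link $\eta$, and the set
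\[
Y'=\bigcup_{v}\big\{\text{the first $s+1$ vertices of }Y(Z,\Phi\cup\{\eta_v\})\big\}.
\]
Here $v$ ranges over the vertices that are not parameters of $\eta$, and a set with fewer than $s+1$ vertices is taken whole. This costs $O(n^2)$. Since $Y'\subseteq Y(Z,\Phi)$, a vertex $v$ is positive if and only if more than $s$ vertices of $Y'$ pass $\eta_v$. If $|Y'|>qBs$, we abandon the scale. For a good pair and a separating scale this does not happen, because $Y'\subseteq V^s$ by Lemma \ref{lem:inv}(c).

If Step 1 finds a solution, we store $Q$, $\rho$, the palettes and the records of the splits. This is $O(\log n)$ words. A query $v\in Q$ is answered by $\rho(v)$. For $v\notin Q$ we replay the splits and find the cell of $v$ in time $O(\log n)$. We then compute its feasible colors in time $O(|Q|^{r-1})$ and return the least one in its palette. These answers are exactly the solution verified in Step 1(c).

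If Step 1 fails, we store only this fact and answer each query by running \textsc{Branch}$(V)$ afresh. The answers are consistent because \textsc{Branch} is deterministic. This case arises only for pairs that are not good, so by \eqref{eq:cs} it adds $O(1)$ to the average time of the slowest query.
\end{proof}

\section{Proof of Lemmas \ref{lem:transfer} and \ref{lem:good}}\label{sec:prob}

We use the following classical inequality. A family of subsets of a set $A$ is \emph{increasing} if it is closed under adding elements of $A$.

\begin{fact}[Harris's Inequality \cite{Harris}]
Let $x$ be a random subset of a finite set $A$ whose elements are included independently. If $\D$ is a decreasing and $\U$ is an increasing family of subsets of $A$, then $\Pr[x\in\D\cap\U]\le\Pr[x\in\D]\Pr[x\in\U]$.
\end{fact}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
The instances whose first solution is $\sigma$ form the family
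\[
\U_\sigma=\{I\subseteq A_\sigma:\ I\not\subseteq A_\tau\text{ for every coloring $\tau$ that precedes }\sigma\}.
\]
This is an increasing family of subsets of $A_\sigma$. Conditioned on its first solution being $\sigma$, the instance $I$ is uniform on $\U_\sigma$. So for every decreasing family $\D$, Harris's inequality gives
\[
\Pr[I\in\D\mid\sigma]=\Pr\big[A_\sigma(\tfrac12)\in\D\ \big|\ A_\sigma(\tfrac12)\in\U_\sigma\big]\le\Pr\big[A_\sigma(\tfrac12)\in\D\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
Condition on $\sigma$. Having a hole of a given size in a given set is a decreasing event, and so is violating Definition \ref{def:good}(i). It therefore suffices to bound the probabilities of these events for $I=A_\sigma(p)$.

The $h^2$ constraints of a hole have different vertex sets, so they are distinct. A larger hole contains one of size $h$. Hence, for every $h\geq1$ and every set $W$ determined by $\sigma$,
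\begin{equation}\label{eq:hole}
\Pr[h(W)\geq h]\le|\Gamma|r^2\,|W|^{2h+r}(1-p)^{h^2}.
\end{equation}
For $W=V$ there is $h_1=O(\log n)$ such that the right side is at most $(2\lambda)^{-h}$ for all $h>h_1$. So $\E[\lambda^{h(V)}]\le\lambda^{h_1}+\sum_{h>h_1}2^{-h}=n^{O(1)}$, which proves (a).

For (b), apply \eqref{eq:hole} with $W=V^*$ and $h=h_0$. Item (ii) of Definition \ref{def:good} fails with probability at most
\[
\exp\big(O(h_0\log\log n)-\Omega(h_0^2)\big)=\exp\big(-\Omega(\log^{4/3}n)\big)=n^{-\omega(1)}.
\]

For item (i), fix $s$, $a$ and $\Phi$. Among the first $Bs$ vertices of $V_a$, at least $Bs-Kr$ are not parameters of any test in $\Phi$. For each such $v$, the constraints $\theta[v]$ with $\theta\in\Phi$ lie in $A_\sigma$, so $v$ passes $\Phi$ with probability at least $p^K$. These events are independent, since $\theta[v]=\theta'[v']$ with $v\neq v'$ would make $v$ a parameter of $\theta'$. The number of these vertices that pass has mean $\mu\geq p^K(Bs-Kr)\geq7s$. As $3s+qr\le\mu/2$, Chernoff's bound shows that this number is below $3s+qr$ with probability at most $e^{-\mu/8}\le n^{-C/2}$.

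There are $O(n^{r-1})$ tests, and hence at most $n^{rK}$ choices of $(s,a,\Phi)$. Taking $C\geq2(rK+D+1)$ completes the proof.
\end{proof}

\section{A Language That Requires Almost Linear Time}\label{sec:lower}

In the language below, a typical instance forces a few hidden vertices to take color $1$, and they are hard to locate. The argument is similar to the lower bound for finding a planted clique by probing \cite{RS}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Use the colors $\{0,1\}$ and three fully symmetric relations of arity $r$. The relations $E_1$ and $E_2$ both say ``not all $1$'', and $F$ says ``all $1$''. Let $S$ be the set of vertices covered by the $F$-constraints of an instance. The instance is satisfiable if and only if no $E_1$- or $E_2$-constraint lies inside $S$. Put $N=\binom nr$. Each choice of $F$-constraints with $|S|=m$ extends to exactly $4^{N-\binom mr}$ satisfiable instances.

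Let $I$ be a uniformly chosen satisfiable instance. Comparing $m=0$ with $m=r$ gives $\Pr[S=\emptyset]\le4/N$. Choose $m_0=O((\log n)^{1/(r-1)})$ so that $\binom mr\geq2m\log_2n$ for all $m\geq m_0$. For such $m$,
\[
\Pr[|S|=m]\le n^m\,2^{\binom mr}\,4^{-\binom mr}\le n^{-m}.
\]
So $0<|S|<m_0$ with probability $1-o(1)$.

We can generate $I$ as follows. Let $I_0$ contain each $E_1$- and $E_2$-constraint independently with probability $1/2$, and no $F$-constraints. Independently, draw the $F$-constraints from their marginal distribution. Add them to $I_0$ and delete the $E_1$- and $E_2$-constraints inside $S$. Given its size, $S$ is a uniformly random set, independent of $I_0$. The instances $I$ and $I_0$ differ only inside $S$. Also, with probability at least $1-n^{m_0}4^{-\binom{m_0}r}=1-o(1)$, every set of $m_0$ vertices contains a constraint of $I_0$.

Suppose an algorithm succeeds with probability at least $2/3$ and makes $M\le\varepsilon n^r/\log^2n$ probes on average. Stop it after $6M$ probes. By Markov's inequality it still succeeds with probability at least $1/2$. Run it on $I$ and on $I_0$ with the same coins. The run on $I_0$ is independent of $S$. So the probability that $|S|<m_0$ and this run probes a constraint inside $S$ is at most $6M\binom{m_0}r/N$. This is $O(\varepsilon)$, because $m_0^r=O(\log^2n)$. If no such probe is made, the two runs coincide.

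Let $U$ be the set of vertices colored $1$ by the run on $I_0$, or $U=\emptyset$ if that run has no output. If the runs coincide and solve $I$, then $S\subseteq U$, and $U\setminus S$ contains no constraint of $I_0$. Apart from an event of probability $o(1)$, this implies $\emptyset\neq S\subseteq U$ and $|U|<2m_0$. But $U$ is independent of $S$, and a random vertex of a nonempty $S$ is uniform in $V$. So this happens with probability at most $2m_0/n$. The success probability is therefore $O(\varepsilon)+o(1)$, a contradiction for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. FOCS 2008.

\bibitem{AK} N. Alon and M. Krivelevich. Testing $k$-colorability. \emph{SIAM J. Discrete Math.} 15, 2002.

\bibitem{AS} N. Alon and A. Shapira. Testing satisfiability. \emph{J. Algorithms} 47, 2003.

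\bibitem{AKK} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.} 58, 1999.

\bibitem{BS} A. Blum and J. Spencer. Coloring random and semi-random $k$-colorable graphs. \emph{J. Algorithms} 19, 1995.

\bibitem{BoS} R. Boppana and J. Spencer. A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A} 50, 1989.

\bibitem{Bulatov} A. Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS 2017.

\bibitem{CKVsat} A. Coja-Oghlan, M. Krivelevich and D. Vilenchik. Why almost all satisfiable $k$-CNF formulas are easy. AofA 2007.

\bibitem{CKV} A. Coja-Oghlan, M. Krivelevich and D. Vilenchik. Why almost all $k$-colorable graphs are easy to color. \emph{Theory Comput. Syst.} 46, 2010.

\bibitem{DF} M. Dyer and A. Frieze. The solution of some random NP-hard problems in polynomial expected time. \emph{J. Algorithms} 10, 1989.

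\bibitem{Edwards} K. Edwards. The complexity of colouring problems on dense graphs. \emph{Theoret. Comput. Sci.} 43, 1986.

\bibitem{FHKM} T. Feder, P. Hell, S. Klein and R. Motwani. List partitions. \emph{SIAM J. Discrete Math.} 16, 2003.

\bibitem{FK} U. Feige and J. Kilian. Heuristics for semirandom graph problems. \emph{J. Comput. Syst. Sci.} 63, 2001.

\bibitem{FPV} V. Feldman, W. Perkins and S. Vempala. Subsampled power iteration: a unified algorithm for block models and planted CSP's. NIPS 2015.

\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.

\bibitem{GHKM} V. Guruswami, J.-T. Hsieh, P. Kothari and P. Manohar. Efficient algorithms for semirandom planted CSPs at the refutation threshold. FOCS 2023. arXiv:2309.16897.

\bibitem{Harris} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.

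\bibitem{Kucera} L. Ku\v{c}era. Expected complexity of graph partitioning problems. \emph{Discrete Appl. Math.} 57, 1995.

\bibitem{LMN} B. Lee, T. Molla and B. Nagle. On two-coloring bipartite uniform hypergraphs. Preprint, 2024.

\bibitem{Littlestone} N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2, 1988.

\bibitem{MPRST} C. Marcussen, E. Pyne, R. Rubinfeld, A. Shapira and S. Tauber. A fast coloring oracle for average case hypergraphs. APPROX/RANDOM 2025. arXiv:2507.10691.

\bibitem{MPRST2} C. Marcussen, E. Pyne, R. Rubinfeld, A. Shapira and S. Tauber. Graph $k$-coloring in average sublinear time. arXiv:2607.26592, 2026.

\bibitem{PS} Y. Person and M. Schacht. An expected polynomial time algorithm for coloring 2-colorable 3-graphs. \emph{Discrete Math. Theor. Comput. Sci.} 13, 2011.

\bibitem{RS} M. R\'acz and B. Schiffer. Finding a planted clique by adaptive probing. \emph{ALEA} 17, 2020.

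\bibitem{Turner} J. Turner. Almost all $k$-colorable graphs are easy to color. \emph{J. Algorithms} 9, 1988.

\bibitem{Zhuk} D. Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.

\end{thebibliography}

\end{document}
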